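\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\sumin}{\sum_{i=1}^n}

\title{Sharp Bernstein-von Mises theorems for Bayesian sensitivity analysis with missing outcomes}
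\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When outcomes may be missing not at random, a Bayesian sensitivity analysis can combine a Dirichlet process prior on the outcome distribution with a logistic selection model, indexed by a sensitivity function $q$. A Bernstein-von Mises theorem for this procedure is known for a cut posterior and bounded $q$. We treat the full posterior and arbitrary $q$, and compute the asymptotic total variation distance between the posterior of a mean and the efficient normal law. The distance vanishes if the base measure $a$ satisfies $u\,a(q>u)\to0$ as $u\to\infty$, and this condition cannot be weakened. For a fixed base measure this determines exactly when a conjecture of Scharfstein, Daniels and Robins holds. With a Cauchy base measure the posterior can fail to contract at any polynomial rate. We also find the limiting posterior of the unidentified sensitivity parameter in closed form, and prove the Bernstein-von Mises theorem for normalised extended gamma priors uniformly over all rate functions.
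\end{abstract}

\section{Introduction}
When some outcomes in a study are missing, the data cannot tell whether these resemble the observed ones. A sensitivity analysis turns the difference between the two groups into a parameter and reports how the conclusions depend on it. In a Bayesian version of such an analysis, part of the prior is never overruled by the data. It is therefore important to know which features of the prior persist in large samples.

We study this question for the procedure of \citet{SDR}. An outcome $Y$ with distribution $P$ is missing with a probability whose logit is $\eta+q(Y)$. The distribution $P$ receives a Dirichlet process prior with base measure $a$, independently of the intercept $\eta$ and the sensitivity function $q$. \citet{SDR} conjectured that, given $q$, the posterior of the mean of $P$ satisfies a Bernstein-von Mises theorem.

The strongest result in this direction known to us is Theorem~4.2 of \citet{EPV}, whose formulation of the conjecture we follow. It concerns a \emph{cut} posterior, in which inference on the probability $p$ of being observed uses only the number of observed outcomes. It also requires $q$ to be bounded, which excludes the function $q(y)=\alpha\log y$ of the conjecture. For the full posterior of $p$ these authors state a further conjecture (their Remark~4.2), and they describe the posterior of $q$ informally.

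In this paper we analyse the full posterior, for every base measure and without a bound on $q$. Our main result, Theorem~\ref{thm:main}, shows that the total variation distance between the posterior of $\int g\,dP$ and the efficient normal law is asymptotically $1-e^{-\delta_n}$, where
\[
\delta_n=\int\log^+\frac{|g-\mu_0|\,(e^q\wedge n)}{\sqrt n}\,da
\]
and $\mu_0$ is the mean of $g$ among the missing outcomes. The only moment conditions are that the estimand exists and that the information bound is finite. Thus the Bernstein-von Mises theorem holds if and only if $\delta_n\to0$. For the usual functionals this is equivalent to $u\,a(q>u)\to0$. The conjecture of \citet{SDR} turns out to be true for $\alpha\ge0$, while for $\alpha<0$ it is true if and only if $a(0,\epsilon)\log(1/\epsilon)\to0$ as $\epsilon\downarrow0$. The conjecture of \citet{EPV} on $p$ holds without any tail condition. When $q$ has a prior too, we give the limit of its posterior explicitly.

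We also strengthen the main technical result of \citet{EPV}. Their Theorem~8.1 is a functional Bernstein-von Mises theorem for the normalised extended gamma process. It assumes that the rate function $b$ is bounded away from zero, and that $b$ and the envelope of the indexing class have finite moments of orders $r_1$ and $r_2$ with $1/r_1+1/r_2<1/2$. We remove all conditions on $b$, need only a second moment of the envelope, and obtain convergence uniformly in $b$. For this prior, consistency was studied by \citet{ZH} and Wasserstein contraction rates by \citet{CDFM}.

Our basic tool is the change of measure between weighted gamma processes, for which see \citet{Lo82} and \citet{TVY}. Related Bayesian calculations for weighted sampling appear in \citet{Lo93}. The latent variable form of the extended gamma posterior is due to \citet{JLP}, and the idea of comparing it with the Bayesian bootstrap is taken from \citet{EPV}.

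Section~\ref{sec:model} defines the model and the posterior. Section~\ref{sec:fixed} treats a given sensitivity function and Section~\ref{sec:random} a random one. In Section~\ref{sec:comparison} we compare with a Dirichlet prior on the distribution of the observed data, and Section~\ref{sec:discussion} lists what remains open. The technical work is in Sections~\ref{sec:gamma} and~\ref{sec:full}, which do not use the results proved in Sections~\ref{sec:fixed}--\ref{sec:discussion}.

\subsection{Notation}
For a measure $\mu$ and a function $f$, we write $\mu f=\int f\,d\mu$, while $f\mu$ is the measure with density $f$ relative to $\mu$. The total mass is $|\mu|$, and $[\mu]=\mu/|\mu|$ is the normalisation. The total variation distance is $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

The observations $\Xn=(X_1,\ldots,X_n)$ are i.i.d.\ from $H_0$, with empirical measure $\HH_n$, and $\BB_{H_0}$ is an $H_0$-Brownian bridge. In proofs, $\E$, $\Pr$, $o_P$ and $O_P$ refer to the randomness that remains when the sequence of observations is fixed. Conditional weak convergence $\weak$ is convergence in the bounded Lipschitz metric. Donsker classes are taken to be pointwise measurable, with a measurable envelope.

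\section{Model specification}\label{sec:model}
Let $Y\sim P$ take values in a Polish space $\mY$, and let $q:\mY\to\RR$ be measurable. The outcome is observed if $R=1$, where
\[
\Pr(R=1\mid Y)=w_\eta(Y),\qquad w_\eta=\frac1{1+e^{\eta+q}}.
\]
The observation $X$ equals $Y$ if $R=1$ and a symbol $\ast$ otherwise. Its distribution on $\mX=\mY\cup\{\ast\}$ is
\[
H=w_\eta P+(1-Pw_\eta)\delta_\ast=pP_1+(1-p)\delta_\ast ,
\]
where $p=Pw_\eta$ and $P_1$ is the distribution of the observed outcomes. We set $e^{q(\ast)}=0$, and $g(\ast)=0$ for a function of interest $g:\mY\to\RR$. Given $q$, the parameters are recovered from $H$ by
\begin{equation}\label{eq:chi}
\eta=\log\frac{H\{\ast\}}{He^q}=:\eta(H,q),\qquad
Pg=Hg+\frac{H\{\ast\}}{He^q}\,H(ge^q)=:\chi(H,q).
\end{equation}

Under the prior, $P\sim\DP(a)$ is independent of $(\eta,q)$. The base measure has mass $M=|a|\in(0,\infty)$ and may have atoms. The prior of $\eta$ given $q$ is a probability measure $\nu$.

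Let $\bar X_1,\ldots,\bar X_N$ be the observations different from $\ast$, let $m=n-N$, and put $c_n=a+\sum_{i=1}^N\delta_{\bar X_i}$. Given the parameters, the data have distribution $(1-Pw_\eta)^m\prod_iw_\eta(\bar x_i)P(d\bar x_i)$. By the conjugacy of the Dirichlet process, the posterior expectation of a measurable function $\Psi\ge0$ of $H$ is therefore
\begin{equation}\label{eq:posterior}
\E\bigl(\Psi(H)\mid\Xn,q\bigr)=\frac1{L_n(q)}\int I_n(\eta,\Psi)\,d\nu(\eta),
\end{equation}
where
\[
I_n(\eta,\Psi)=\prod_{i=1}^Nw_\eta(\bar X_i)\int\Psi(H)(1-Pw_\eta)^m\,\DP(c_n)(dP),\qquad
L_n(q)=\int I_n(\eta,1)\,d\nu(\eta).
\]
We always use this version of the posterior, which is induced by the standard version of the Dirichlet posterior. The norming constant $L_n(q)$ is the marginal likelihood of $q$, relative to a measure that does not depend on $q$.

We write $G\sim\Ga(c)$ for a gamma process with finite shape measure $c$ and unit rate, and use the following standard properties (see \citealp{GvdV}, Chapter~4 and Appendix~J, and \citealp{TVY}).
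\begin{itemize}
\item[(G1)] The mass $|G|$ is gamma distributed with shape $|c|$ and is independent of $[G]\sim\DP(c)$. For bounded $f$, the variable $Gf$ has mean $cf$ and variance $cf^2$.
\item[(G2)] For $f\ge0$, $\E e^{-Gf}=\exp(-\int\log(1+f)\,dc)$. For real $f$, the variable $G|f|$ is almost surely finite if $\int\log(1+|f|)\,dc<\infty$, and almost surely infinite otherwise. In the first case $\E e^{iGf}=\exp(-\int\log(1-if)\,dc)$.
\item[(G3)] Let $b,b'\ge1$ be functions such that $b\ge b'$ or $b\le b'$, and $\int|\log(b/b')|\,dc<\infty$. Then the law of $G/b$ has density
$V\mapsto\exp\bigl(\int\log(b/b')\,dc-V(b-b')\bigr)$
relative to the law of $G/b'$.
\end{itemize}
For $b\ge b'$, property (G3) follows by computing both Laplace functionals with (G2). The density is almost surely positive, and inverting it gives the case $b\le b'$.

Throughout, $U\sim\Ga(a)$ and the standard exponential variables $E_1,E_2,\ldots$ are independent of each other and of the data, and
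\begin{equation}\label{eq:Gn}
G_n=U+\sumin E_i\delta_{X_i}\sim\Ga(a+n\HH_n).
\end{equation}
In the missing data model we split $G_n=G+S\delta_\ast$, where $G\sim\Ga(c_n)$ is the restriction to $\mY$ and $S$ is an independent gamma variable with shape $m$.

If $H_0|f|<\infty$, then almost surely $\HH_nf\to H_0f$ and $\HH_n|f|\to H_0|f|$. The second limit implies $\max_{i\le n}|f(X_i)|=o(n)$, so that $n^{-2}\sumin f^2(X_i)\to0$. By Chebyshev's inequality,
\begin{equation}\label{eq:lln}
\frac1n\sumin E_if(X_i)=H_0f+o_P(1).
\end{equation}

\section{Posterior given the sensitivity function}\label{sec:fixed}
In this section $q$ is fixed and $H_0=p_0P_{1,0}+(1-p_0)\delta_\ast$.

\begin{assumptionA}
We have $0<p_0<1$ and $H_0e^q<\infty$. On a neighbourhood of $\eta_0=\eta(H_0,q)$ the prior $\nu$ has a Lebesgue density $h$, which is continuous and positive at $\eta_0$.
\end{assumptionA}

The first part says that $H_0$ belongs to the model. The second is the condition of the parametric Bernstein-von Mises theorem. Nothing is assumed about $a$, or about $\nu$ away from $\eta_0$. We approximate the posterior of $H$ by the law of the reweighted Dirichlet process
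\begin{equation}\label{eq:Hcirc}
H^\circ=[\tau_nG_n],\qquad \tau_n=\frac1{1+e^q/n}.
\end{equation}

\begin{theorem}[Approximation of the posterior]\label{thm:approx}
Under Assumption A the following hold $H_0^\infty$-almost surely.
\begin{itemize}
\item[(i)] $\bigl\|\Law(H\mid\Xn,q)-\Law(H^\circ\mid\Xn)\bigr\|\to0$.
\item[(ii)] With $C_n=\Gamma(m)\Gamma(M+N)/\Gamma(M+n)$,
\[
L_n(q)=(1+o(1))\,C_n\,h(\eta_0)\exp\int\log\frac{1+e^{\eta_0+q}}{1+e^q/n}\,da .
\]
\item[(iii)] If $\int q^+da<\infty$, then $\|\Law(H\mid\Xn,q)-\DP(a+n\HH_n)\|\to0$. Otherwise these two distributions are mutually singular for every $n$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:full}. A first consequence is that the posterior of the observed data distribution is always asymptotically normal. Part (ii) below establishes the conjecture in Remark~4.2 of \citet{EPV}, with the distance averaged over the posterior of $P_1$.

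\begin{corollary}[Bernstein-von Mises for $H$ and $p$]\label{cor:H}
Let Assumption A hold.
\begin{itemize}
\item[(i)] If $\F$ is an $H_0$-Donsker class whose envelope satisfies $H_0F^2<\infty$ and $\int\log(1+F)\,da<\infty$, then $\sqrt n(H-\HH_n)\mid\Xn,q\weak\BB_{H_0}$ in $\ell^\infty(\F)$, almost surely.
\item[(ii)] Almost surely,
\[
\E\Bigl(\bigl\|\Law\bigl(\sqrt n(p-N/n)\mid\Xn,P_1,q\bigr)-N\bigl(0,p_0(1-p_0)\bigr)\bigr\|\Bigm|\Xn,q\Bigr)\to0 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
The expectation in (ii) is the distance between the joint posterior of $(\sqrt n(p-N/n),P_1)$ and the product of the normal law with the posterior of $P_1$. By Theorem~\ref{thm:approx}(i) it therefore suffices to prove both assertions for $H^\circ$. Since $\sumin(1-\tau_n(X_i))\le\HH_ne^q$ is bounded, (i) follows from Lemma~\ref{lem:boot}.

For $H^\circ$, the measure $P_1=[\tau_nG]$ is a function of $[G]$, and
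\[
\log\frac p{1-p}=\log\frac{|G|}S+\log\bigl([G]\tau_n\bigr).
\]
The last term is $O_P(1/n)$, because $\E(1-[G]\tau_n)\le(M+\HH_ne^q)/(M+N)$. The first term on the right is independent of $[G]$. By Stirling's formula and Scheff\'e's lemma, $\sqrt n\bigl(\log(|G|/S)-\log(N/m)\bigr)$ tends in total variation to the centred normal law with variance $1/p_0+1/(1-p_0)$. Hence the conditional law of $\sqrt n(\operatorname{logit}p-\operatorname{logit}(N/n))$ given $[G]$ has the same limit in total variation, in probability. Transforming the density by the logistic function gives (ii).
\end{proof}

The functional $Pg$ is more delicate, since it involves $He^q$, and $e^q$ need not satisfy the envelope condition of the corollary. Put
\[
\mu_0=\frac{H_0(ge^q)}{H_0e^q},\qquad \bar g=(g-\mu_0)1_{\mY},\qquad
\psi=(1+e^{\eta_0+q})\,\bar g,\qquad \sigma^2=\var_{H_0}\psi .
\]
The function $\psi-H_0\psi$ is the efficient influence function and $\sigma^2$ is the information bound, as derived in the supplement of \citet{EPV}. We centre at $\hat\chi_n=\chi(\HH_n,q)$, and define
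\begin{equation}\label{eq:delta}
\delta_n(r)=\int\log^+\frac{|\bar g|\,(e^q\wedge n)}{nr}\,da,\qquad \delta_n=\delta_n(n^{-1/2}).
\end{equation}
The relevant tail condition on the base measure is
\begin{equation}\label{eq:tail}
\lim_{u\to\infty}u\,a(q>u)=0 .
\end{equation}
It is slightly weaker than $\int q^+da<\infty$.

\begin{theorem}[Bernstein-von Mises for $Pg$]\label{thm:main}
Let Assumption A hold, and suppose that $\int\log(1+|g|)\,da<\infty$, $H_0(|g|e^q)<\infty$ and $0<\sigma^2<\infty$. Then, in $H_0^n$-probability,
\begin{equation}\label{eq:tv}
\bigl\|\Law\bigl(\sqrt n(Pg-\hat\chi_n)\mid\Xn,q\bigr)-N(0,\sigma^2)\bigr\|-(1-e^{-\delta_n})\to0 .
\end{equation}
Moreover, for every $K>0$ and every sequence $r_n$ with $\sqrt n\,r_n\to\infty$, in $H_0^n$-probability,
\begin{align}
\sup_{B\subset[-K,K]}\bigl|\Pi\bigl(\sqrt n(Pg-\hat\chi_n)\in B\mid\Xn,q\bigr)-e^{-\delta_n}N(0,\sigma^2)(B)\bigr|&\to0,\label{eq:local}\\
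\Pi\bigl(|Pg-\hat\chi_n|\le r_n\mid\Xn,q\bigr)-e^{-\delta_n(r_n)}&\to0.\label{eq:rate}
\end{align}
In particular, the posterior of $\sqrt n(Pg-\hat\chi_n)$ tends to $N(0,\sigma^2)$, weakly or in total variation, if and only if $\delta_n\to0$. If $H_0e^{2q}<\infty$ and \eqref{eq:tail} holds, then the convergence in \eqref{eq:tv}--\eqref{eq:rate} is almost sure.
\end{theorem}

By (G2), the condition $\int\log(1+|g|)\,da<\infty$ says exactly that $Pg$ exists under the prior.

\begin{proof}
By Theorem~\ref{thm:approx}(i) we may replace $\sqrt n(Pg-\hat\chi_n)$ by $T_n=\sqrt n(\chi(H^\circ,q)-\hat\chi_n)$. Fix a sequence of observations outside the null sets of the almost sure statements used below.

\emph{Step 1: expansion.} If $|f|$ is bounded by a multiple of $(1+|g|)(1+e^q)$, then
\begin{equation}\label{eq:lln2}
n^{-1}G_n(\tau_nf)=H_0f+o_P(1).
\end{equation}
For the sum in \eqref{eq:Gn} this follows from \eqref{eq:lln} and $\min_{i\le n}\tau_n(X_i)\to1$. The contribution of $U$ vanishes by dominated convergence, since $U(1+|g|)<\infty$ and $\tau_n(1+e^q)/n$ is at most 1 and tends to zero pointwise. In particular, $\eta^\circ=\eta(H^\circ,q)$ tends to $\eta_0$ in probability. Also $\hat\eta=\eta(\HH_n,q)\to\eta_0$.

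From \eqref{eq:chi} we have $\chi(H,q)-\mu_0=H\bar g+e^{\eta(H,q)}H(\bar ge^q)$, and hence
\begin{equation}\label{eq:expansion}
T_n=\sqrt n(H^\circ-\HH_n)\bar g+e^{\eta^\circ}\sqrt n(H^\circ-\HH_n)(\bar ge^q)
+(e^{\eta^\circ}-e^{\hat\eta})\sqrt n\,\HH_n(\bar ge^q).
\end{equation}
In Steps 1--3 we argue along a subsequence on which the last term is $o_P(1)$. Apply Lemma~\ref{lem:boot} with $F=|\bar g|(1+e^q)$, which has $H_0F^2<\infty$ and $\tau_nF\le n|\bar g|$. As $U|\bar g|<\infty$, this gives
\begin{equation}\label{eq:decomp}
T_n=A_n+\bigl(e^{\eta_0}+o_P(1)\bigr)B_n+o_P(1),\qquad B_n=\frac{U(\tau_ne^q\bar g)}{\sqrt n}.
\end{equation}
Here $A_n=\sqrt n(\HH_n^E-\HH_n)\psi$, for $\HH_n^E=[\sumin E_i\delta_{X_i}]$ the Bayesian bootstrap. Thus $A_n\weak N(0,\sigma^2)$, and $A_n$ is independent of $B_n$.

\emph{Step 2: the term $B_n$ is either negligible or very large.} Let $r_n=n^{-1/2}$ or $\sqrt n\,r_n\to\infty$, and put $f_n=\tau_ne^q\bar g/(nr_n)$. Then $f_n\to0$ pointwise. We have $\frac12(e^q\wedge n)\le\tau_ne^q\le e^q\wedge n$. Hence $\log^+|f_n|$ differs from the integrand of $\delta_n(r_n)$ by at most $\log2$, and both vanish outside the set $\{e^q|\bar g|>nr_n\}$, whose $a$-measure tends to zero. Lemma~\ref{lem:dichotomy} now shows that
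\[
\Pr\bigl(|B_n|\le x\sqrt n\,r_n\bigr)=e^{-\delta_n(r_n)}+o(1),\qquad\text{for every }x>0 .
\]
For $\sqrt n\,r_n\to\infty$, this and \eqref{eq:decomp} give \eqref{eq:rate}. For $r_n=n^{-1/2}$ we find $\Pr(x<|B_n|\le x')\to0$ for all $0<x<x'<\infty$. So for every continuous $\varphi$ with compact support,
\begin{equation}\label{eq:vague}
\E\varphi(T_n)=\E\varphi(A_n)1_{|B_n|\le1}+o(1)=e^{-\delta_n}\int\varphi\,dN(0,\sigma^2)+o(1).
\end{equation}

\emph{Step 3: total variation.} For a finite measure $\mu$ on $\mX$ we have $\chi([\mu],q)-\mu_0=\Phi(v(\mu))$, where
\[
v(\mu)=\bigl(|\mu|,\ \mu\{\ast\},\ \mu e^q,\ \mu\bar g,\ \mu(\bar ge^q)\bigr),\qquad
\Phi(v)=\frac{v_4+v_2v_5/v_3}{v_1}.
\]
The map $\Phi$ is smooth near $v(H_0)$. Since $H_0(\bar ge^q)=0$, its gradient satisfies $\nabla\Phi(v(H_0))\cdot v(\mu)=\mu(\psi-H_0\psi)$.

Let $A=\{\psi>H_0\psi\}$. Because $\sigma>0$, both $H_0(A)$ and $\xi=[1_AH_0](\psi-H_0\psi)$ are positive. Condition on $1_{A^c}G_n$ and $[1_AG_n]$. The remaining variable $Z=(G_n(A)-\E G_n(A))/\sqrt n$ is independent of these, and tends to $N(0,H_0(A))$ in total variation. We can write
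\[
v(\tau_nG_n/n)=v_n+Zv_n'/\sqrt n,\qquad v_n'=v\bigl(\tau_n[1_AG_n]\bigr),
\]
where $v_n$ and $v_n'$ are functions of the conditioning variables. By \eqref{eq:lln2}, $v_n\to v(H_0)$ and $v_n'\to v([1_AH_0])$ in probability. Thus $T_n=t_n(Z)$ for a function $t_n$, determined by the conditioning variables, whose derivative tends to $\xi$ uniformly on compact sets, in probability. By a change of variables, the conditional law of $T_n$ is within total variation distance $o_P(1)$ of $N(t_n(0),\xi^2H_0(A))$.

It follows that the law of $T_n$ is within distance $o(1)$ of a location mixture of one fixed normal distribution. The densities $k_n$ of these mixtures are uniformly bounded and uniformly Lipschitz. Hence \eqref{eq:vague} implies that $k_n-e^{-\delta_n}k\to0$ uniformly on compact sets, for $k$ the $N(0,\sigma^2)$-density. This proves \eqref{eq:local}. It also gives $\int k_n\wedge k=e^{-\delta_n}+o(1)$, which is \eqref{eq:tv}.

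\emph{Step 4: mode of convergence.} The last term of \eqref{eq:expansion} is $o_P(1)$ along every subsequence on which $\sqrt n\,\HH_n(\bar ge^q)$ is bounded. Therefore the left sides of \eqref{eq:tv}--\eqref{eq:rate}, multiplied by the indicator of $\{|\sqrt n\,\HH_n(\bar ge^q)|\le C\}$, tend to zero almost surely, for every $C$. The variables $\sqrt n\,\HH_n(\bar ge^q)$ have mean zero and constant finite variance, so convergence in probability follows.

Finally, suppose that $H_0e^{2q}<\infty$ and that \eqref{eq:tail} holds. Then
\[
\int\log^+(\tau_ne^q/\sqrt n)\,da\le\tfrac12(\log n)\,a\bigl(q>\tfrac12\log n\bigr)\to0,
\]
so $U(\tau_ne^q)/\sqrt n=o_P(1)$ by Lemma~\ref{lem:dichotomy}. Lemma~\ref{lem:boot}, applied to $e^q$ and $1_{\{\ast\}}$, gives $\sqrt n(e^{\eta^\circ}-e^{\hat\eta})=O_P(1)$. Since $\HH_n(\bar ge^q)\to0$ almost surely, the last term of \eqref{eq:expansion} is now $o_P(1)$ along the whole sequence.
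\end{proof}

The criterion $\delta_n\to0$ depends only weakly on the function $g$.

\begin{corollary}[Sharp tail condition]\label{cor:tail}
In the setting of Theorem~\ref{thm:main}, condition \eqref{eq:tail} implies $\delta_n\to0$. If $|g-\mu_0|$ is bounded away from zero on $\{q>u_0\}$ for some $u_0$, then
\begin{equation}\label{eq:deltatail}
\delta_n(n^{-\gamma})=\int_{(1-\gamma)\log n}^{\log n}a(q>u)\,du+o(1),\qquad 0<\gamma\le\tfrac12,
\end{equation}
and the Bernstein-von Mises theorem for $Pg$ holds if and only if \eqref{eq:tail} holds.
\end{corollary}

\begin{proof}
By Fubini's theorem, the integral in \eqref{eq:deltatail} equals $\Delta_n=\int\log^+\bigl((e^q\wedge n)/n^{1-\gamma}\bigr)\,da$. The integrand of $\delta_n(n^{-\gamma})$ vanishes outside the sets $\{e^q|\bar g|>n^{1-\gamma}\}$, which decrease to the empty set. Since $\log^+(xy)\le\log^+x+\log^+y$ and $\log^+|\bar g|$ is $a$-integrable, we obtain $\delta_n(n^{-\gamma})\le\Delta_n+o(1)$ for every $g$. If $|\bar g|\ge\epsilon$ on $\{q>u_0\}$, then for large $n$ also
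\[
\delta_n(n^{-\gamma})\ge\Delta_n-\log^+(1/\epsilon)\,a\bigl(q>(1-\gamma)\log n\bigr),
\]
which proves \eqref{eq:deltatail}. For $\gamma=\frac12$,
\[
\tfrac12(\log n)\,a(q>\log n)\le\Delta_n\le\tfrac12(\log n)\,a\bigl(q>\tfrac12\log n\bigr).
\]
As $u\mapsto a(q>u)$ is monotone and $\log(n+1)/\log n\to1$, we conclude that $\Delta_n\to0$ is equivalent to \eqref{eq:tail}.
\end{proof}

\begin{example}[The conjecture of Scharfstein, Daniels and Robins]
Let $\mY=(0,\infty)$, $g(y)=y$ and $q(y)=\alpha\log y$, under the conditions of Theorem~\ref{thm:main}. Here $\sigma^2<\infty$ implies $H_0e^{2q}<\infty$. If $\alpha\ge0$, then $\int q^+da\le\alpha\int\log(1+y)\,da(y)<\infty$. So the Bernstein-von Mises theorem holds, almost surely and in total variation, for every base measure under which the mean exists. If $\alpha<0$, then $\{q>u\}=(0,e^{-u/|\alpha|})$, and $|y-\mu_0|\ge\mu_0/2$ on this set for large $u$. The theorem then holds if and only if $a(0,\epsilon)\log(1/\epsilon)\to0$ as $\epsilon\downarrow0$. This covers gamma and log-normal base measures.
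\end{example}

\begin{example}[Cauchy base measure]\label{ex:cauchy}
Let $\mY=\RR$, $g(y)=y$ and $q(y)=\alpha y$ with $\alpha\ne0$. Let $P_{1,0}$ and $\nu$ be normal, and let $a$ be $M$ times the standard Cauchy distribution. Theorem~\ref{thm:main} applies, and $a(q>u)=\beta/u+O(u^{-3})$ for $\beta=M|\alpha|/\pi$. By \eqref{eq:deltatail}, the distance between the posterior and its normal approximation tends to $1-2^{-\beta}$, and
\[
\Pi\bigl(|Pg-\hat\chi_n|\le n^{-\gamma}\mid\Xn,q\bigr)\to(1-\gamma)^\beta,\qquad 0<\gamma<\tfrac12,
\]
in probability. The posterior of the mean thus contracts at no polynomial rate, although the posterior of $H$ satisfies Corollary~\ref{cor:H}.
\end{example}

Informally, the failure has the following cause. An atom of $P$ of mass $k/n$ at a point $y$ with $e^{q(y)}\gg k$ produces only missing observations, and a small change in $\eta$ compensates for these. The data hardly detect such an atom, but it moves $Pg$ by about $(k/n)(g(y)-\mu_0)$. Consistency is not affected, because $\delta_n(r)\to0$ for every fixed $r>0$, by dominated convergence.

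\begin{remark}
Theorem~4.1 of \citet{EPV} takes the law of $P_1$ given the data and $(\eta,q,p)$ to be an extended gamma posterior. Since $p=1/P_1(1+e^{\eta+q})$, conditioning on $(\eta,q,p)$ in fact fixes $P_1e^q$. The extended gamma posterior is the law obtained, given $(\eta,q)$, by omitting the factor $p^N(1-p)^m$ from the likelihood. For this reason we derive Theorem~\ref{thm:approx} directly from \eqref{eq:posterior}.
\end{remark}

\section{Posterior of the sensitivity parameter}\label{sec:random}
Now let $q=q_\alpha$, where $\alpha$ has a prior $\Pi$ on an arbitrary measurable space. Given $\alpha$, let $\eta$ have a density $h(\cdot\mid\alpha)$. Both $q_\alpha(y)$ and $h(\eta\mid\alpha)$ are assumed jointly measurable. Define
\[
\rho_\alpha(\eta)=h(\eta\mid\alpha)\exp\int\log(1+e^{\eta+q_\alpha})\,da,\qquad \eta_0(\alpha)=\eta(H_0,q_\alpha).
\]
We allow $H_0e^{q_\alpha}=\infty$, in which case $\eta_0(\alpha)=-\infty$, and we set $h(-\infty\mid\alpha)=0$.

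Suppose that there are a set $B\subset\mY$ with $H_0(B)>0$ and measurable real functions $\bar h$ and $\underline q$ such that $h(\cdot\mid\alpha)\le\bar h(\alpha)$, $q_\alpha\ge\underline q(\alpha)$ on $B$, and
\begin{equation}\label{eq:dom}
\int\bar\rho\,d\Pi<\infty,\qquad\text{for }\ \bar\rho(\alpha)=\bar h(\alpha)\exp\int\bigl(q_\alpha-\underline q(\alpha)\bigr)^+da .
\end{equation}

\begin{theorem}[Limiting posterior of $\alpha$]\label{thm:alpha}
Let $0<p_0<1$ and let \eqref{eq:dom} hold. Suppose that $h(\cdot\mid\alpha)$ is continuous at $\eta_0(\alpha)\in[-\infty,\infty)$ for $\Pi$-almost every $\alpha$, and positive there with positive $\Pi$-probability. Then
\begin{equation}\label{eq:limit}
d\Pi_\infty(\alpha)\propto\rho_\alpha\bigl(\eta_0(\alpha)\bigr)\,d\Pi(\alpha)
\end{equation}
defines a probability measure, and, $H_0^\infty$-almost surely,
\[
\bigl\|\Law(\alpha,H\mid\Xn)-\Pi_\infty\times\DP(a+n\HH_n)\bigr\|\to0 .
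\]
If also $\int\log(1+|g|)\,da<\infty$ and $H_0\bigl(|g|(1+e^{q_\alpha})\bigr)<\infty$ for $\Pi_\infty$-almost every $\alpha$, then the posterior of $Pg$ converges weakly, almost surely, to the law of $\chi(H_0,q_\alpha)$ under $\alpha\sim\Pi_\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:dom}, $\int q_\alpha^+da<\infty$ for almost every $\alpha$, so Lemma~\ref{lem:exact} applies with $t=0$. It shows that, as soon as $0<N<n$, the posterior of $(\alpha,H)$ is exactly proportional to
\begin{equation}\label{eq:exactjoint}
\rho_\alpha\bigl(\eta(H,q_\alpha)\bigr)\,d\Pi(\alpha)\,\DP(a+n\HH_n)(dH).
\end{equation}
Since $He^{q_\alpha}\ge e^{\underline q(\alpha)}H(B)$, we have
$1+e^{\eta(H,q_\alpha)+q_\alpha}\le2e^{(q_\alpha-\underline q(\alpha))^+}/H(B)$. Therefore
\begin{equation}\label{eq:rhobound}
\rho_\alpha\bigl(\eta(H,q_\alpha)\bigr)\le2^M\,\bar\rho(\alpha)\,H(B)^{-M}.
\end{equation}
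For $H=H_0$ this shows that \eqref{eq:limit} can be normalised.

Let $D=[G_n]$. The variable $D(B)$ is beta distributed, with parameters asymptotic to $nH_0(B)$ and $n(1-H_0(B))$. Hence $\E D(B)^{-2M}$ is bounded for large $n$, almost surely.

By Fubini's theorem, for almost every sequence of observations, $\HH_n(e^{q_\alpha}\wedge k)\to H_0(e^{q_\alpha}\wedge k)$ for all $k\in\{1,2,\ldots,\infty\}$ and $\Pi$-almost every $\alpha$. Then $De^{q_\alpha}\to H_0e^{q_\alpha}$ in probability. For a finite limit this follows from \eqref{eq:lln} and $Ue^{q_\alpha}<\infty$, and for an infinite limit by truncation. As also $D\{\ast\}\to1-p_0$, the continuity assumption gives $\rho_\alpha(\eta(D,q_\alpha))\to\rho_\alpha(\eta_0(\alpha))$ in probability.

By \eqref{eq:rhobound}, the $L_2$-norms of these variables are eventually bounded by a fixed multiple of $\bar\rho(\alpha)$. Uniform integrability for each $\alpha$, followed by dominated convergence in $\alpha$, yields
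\[
\int\E\bigl|\rho_\alpha(\eta(D,q_\alpha))-\rho_\alpha(\eta_0(\alpha))\bigr|\,d\Pi(\alpha)\to0 .
\]
In view of \eqref{eq:exactjoint} this is the first assertion. Under the additional conditions $U(|g|(1+e^{q_\alpha}))<\infty$, by (G2). The same use of Fubini's theorem and \eqref{eq:lln} then gives $\chi(D,q_\alpha)\to\chi(H_0,q_\alpha)$ in probability for $\Pi_\infty$-almost every $\alpha$. This implies the second assertion.
\end{proof}

\begin{example}
Let $q_\alpha(y)=\alpha^Tt(y)$, where $\int|t|\,da<\infty$. Take $B=\{|t|\le K\}$ for large $K$ and $\underline q(\alpha)=-K|\alpha|$. Then \eqref{eq:dom} holds if $h$ is bounded and $\Pi$ is Gaussian or compactly supported. This includes the simulation design of \citet{EPV}.
\end{example}

\section{Comparison with a prior on $H$}\label{sec:comparison}
\citet{EPV} also consider a Dirichlet prior on $H$, independent of $\alpha$. With base measure $a$, its standard posterior is $\Pi\times\DP(a+n\HH_n)$. For fixed $q$ with $\int q^+da<\infty$, Theorem~\ref{thm:approx}(iii) shows that the two posteriors merge in total variation, and hence for all functionals simultaneously. For random $\alpha$, Theorem~\ref{thm:alpha} shows that asymptotically the only difference is the replacement of $\Pi$ by $\Pi_\infty$.

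The general principle that the posterior of an unidentified parameter tends to its conditional prior given the identified ones is well known (e.g.\ \citealp{Gustafson}). Formula \eqref{eq:limit} evaluates this limit in the present infinite-dimensional model, and it has a simple reading. If $H_0e^{q_\alpha}<\infty$, let $P^\alpha=p_0(1+e^{\eta_0(\alpha)+q_\alpha})P_{1,0}$ be the outcome distribution implied by $H_0$ and $\alpha$. If the Kullback-Leibler divergence $\mathrm{KL}([a],P_{1,0})$ is finite, then
\[
\int\log(1+e^{\eta_0(\alpha)+q_\alpha})\,da=M\bigl(\mathrm{KL}([a],P_{1,0})-\log p_0-\mathrm{KL}([a],P^\alpha)\bigr),
\]
and hence
\[
d\Pi_\infty(\alpha)\propto h\bigl(\eta_0(\alpha)\mid\alpha\bigr)\,e^{-M\,\mathrm{KL}([a],P^\alpha)}\,d\Pi(\alpha).
\]
Even where the prior of $\eta$ is flat, the posterior favours values of $\alpha$ for which $P^\alpha$ is close to the prior guess $[a]$. The influence of the base measure thus does not disappear as $n\to\infty$. In the simulations of \citet{EPV} the measure $[a]$ is the true outcome distribution, so that the exponential factor is largest at the true $\alpha$. Another base measure would pull $\alpha$ towards another value.

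Some integrability condition on $q_\alpha^+$ is needed in Theorem~\ref{thm:alpha}. The integrand in Theorem~\ref{thm:approx}(ii) differs from $q^+\wedge\log n$ by a bounded amount. In Example~\ref{ex:cauchy} its integral is therefore $\beta\log\log n+O(1)$. The Bayes factor $L_n(q)/L_n(0)$ against missingness completely at random then diverges like $(\log n)^\beta$, although both models fit the observed data perfectly.

\section{Discussion}\label{sec:discussion}
For a given sensitivity function, the results justify the full Bayesian procedure under \eqref{eq:tail}. This condition involves only the prior and can be checked before data are collected. It is a reason not to express vagueness by a base measure under which $q(Y)$ has Cauchy-like tails. Cauchy base measures are known to cause difficulties of a different kind in location models \citep{DF}.

We have kept the base measure fixed, and have not considered hyperpriors on it or covariates. Condition \eqref{eq:dom} is sufficient for Theorem~\ref{thm:alpha}, but we do not claim that it is necessary. The behaviour of the posterior given $q$ when $\eta_0$ lies outside the support of $\nu$ is also left open.

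\section{Extended gamma posterior}\label{sec:gamma}
In this section $\mX$ is any Polish space, $a$ is a measure on $\mX$ of mass $M\in(0,\infty)$, and $G_n$ is given by \eqref{eq:Gn}. Let $\mathcal B$ be the set of measurable $b:\mX\to(0,\infty)$ with $\int\log(1+1/b)\,da<\infty$. By (G2), these are precisely the functions for which the extended gamma process $U/b$, with intensity $s^{-1}e^{-sb(x)}\,ds\,da(x)$, can be normalised.

We take $Q=[U/b]$ as a prior, with $X_1,\ldots,X_n$ i.i.d.\ from $Q$ given $Q$. As in Section~\ref{sec:model}, conjugacy shows that the posterior of $[U]$ has density proportional to $D\mapsto(D(1/b))^{-n}$ relative to $\DP(a+n\HH_n)$. The first step of the proof below shows that for atomless $a$ this is the version given by \citet{JLP} and used by \citet{EPV}.

\begin{theorem}[Bernstein-von Mises for all extended gamma processes]\label{thm:gamma}
\leavevmode
\begin{itemize}
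\item[(i)] For every $n\ge1$, all observations and every $b\in\mathcal B$, a draw $Q$ from the posterior can be coupled with $D\sim\DP(a+n\HH_n)$ so that $\E\|Q-D\|\le M/(M+n)$.
\item[(ii)] Let $\F$ be an $H_0$-Donsker class whose envelope satisfies $H_0F^2<\infty$ and $\int\log(1+F)\,da<\infty$. Then, $H_0^\infty$-almost surely and uniformly in $b\in\mathcal B$,
\[
\sqrt n(Q-\HH_n)\mid\Xn\weak\BB_{H_0}\qquad\text{in }\ell^\infty(\F).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $c=a+n\HH_n$ and $D=[G_n]$. By (G1), $|G_n|$ is independent of $D$ and $\E|G_n|^{-n}<\infty$. Using $x^{-n}=\int_0^\infty\lambda^{n-1}e^{-\lambda x}\,d\lambda/\Gamma(n)$ and then (G3), we see that the posterior expectation of $\Psi(Q)\ge0$ is proportional to
\[
\int_0^\infty\lambda^{n-1}\,\E\,\Psi([G_n/b])\,e^{-\lambda G_n(1/b)}\,d\lambda
=\int_0^\infty k(\lambda)\,\E\,\Psi([\tau_\lambda G_n])\,\frac{d\lambda}\lambda,
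\]
where
\[
\tau_\lambda=\frac\lambda{\lambda+b},\qquad k(\lambda)=\lambda^n\exp\Bigl(-\int\log(1+\lambda/b)\,dc\Bigr).
\]
We have $k(\lambda)\le\lambda^n$ and $k(\lambda)\le(1+\lambda/K)^{-a(b\le K)}\prod_ib(X_i)$, where $a(b\le K)>0$ for large $K$. Hence $k$ vanishes at $0$ and $\infty$, and $k(\lambda)/\lambda$ is integrable. We can thus take $Q=[\tau_\Lambda G_n]$, for $\Lambda$ independent of $G_n$ with density proportional to $k(\lambda)/\lambda$.

Differentiation gives $k'(\lambda)=(n-c\tau_\lambda)\,k(\lambda)/\lambda$. As $\int_0^\infty k'=0$, we obtain $\E\,c\tau_\Lambda=n$. Since $|c|=M+n$, this means that
\begin{equation}\label{eq:identity}
\E\int(1-\tau_\Lambda)\,dc=M,\qquad\text{for every }b\in\mathcal B .
\end{equation}
Now $D=(D\tau_\Lambda)\,Q+(1-\tau_\Lambda)D$, so that $\|Q-D\|\le\int(1-\tau_\Lambda)\,dD$. By \eqref{eq:identity} and independence, the right side has expectation $M/(M+n)$. This proves (i). Identity \eqref{eq:identity} also gives $\E\sumin(1-\tau_\Lambda(X_i))\le M$, and so (ii) follows from Lemma~\ref{lem:boot}.
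\end{proof}

The next lemma uses the following theorem of \citet{PW} on the Bayesian bootstrap $\HH_n^E=[\sumin E_i\delta_{X_i}]$ (see also \citealp{vdVW}, Theorem~3.6.13). If $\F$ is $H_0$-Donsker with $H_0F^2<\infty$, then $\sqrt n(\HH_n^E-\HH_n)\mid\Xn\weak\BB_{H_0}$ in $\ell^\infty(\F)$, almost surely.

\begin{lemma}[Perturbed Bayesian bootstrap]\label{lem:boot}
Let $F\ge0$ satisfy $H_0F^2<\infty$. Consider possibly random functions $\tau:\mX\to(0,1]$, which may depend on $n$ and the data but given the data are independent of $(U,E_1,\ldots,E_n)$, such that $\E\sumin(1-\tau(X_i))\le C$ and $U(\tau F)<\infty$. Then, $H_0^\infty$-almost surely, for every $C$ and uniformly in such $\tau$, we have $G_n\tau/n=1+o_P(1)$ and
\[
\sup_{|f|\le F}\sqrt n\,\Bigl|\bigl([\tau G_n]-\HH_n^E\bigr)f-\frac{U(\tau f)}{G_n\tau}\Bigr|=o_P(1).
\]
If $F$ is the envelope of an $H_0$-Donsker class $\F$ and $\int\log(1+F)\,da<\infty$, then also $\sqrt n([\tau G_n]-\HH_n)\mid\Xn\weak\BB_{H_0}$ in $\ell^\infty(\F)$, almost surely and uniformly in $\tau$.
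\end{lemma}

\begin{proof}
Let $\Delta=\sumin(1-\tau(X_i))E_i\delta_{X_i}$, so that $\E|\Delta|\le C$. We have $G_n\tau=U\tau+\sumin E_i-|\Delta|$, and hence $\E|G_n\tau-n|\le M+\sqrt n+C$. Furthermore,
\[
(G_n\tau)\bigl([\tau G_n]-\HH_n^E\bigr)-\tau U=\bigl(|\Delta|-U\tau\bigr)\HH_n^E-\Delta .
\]
At any $f$ with $|f|\le F$, the right side is at most $(2|\Delta|+|U|)\max_{i\le n}F(X_i)$ in absolute value. The first factor has expectation at most $2C+M$. The second is $o(\sqrt n)$ almost surely, because $H_0F^2<\infty$. This proves the first assertions. Under the additional conditions $|U(\tau f)|\le UF<\infty$, by (G2). Then $\sqrt n([\tau G_n]-\HH_n^E)$ is $o_P(1)$ uniformly on $\F$ and in $\tau$, and the bootstrap theorem applies.
\end{proof}

\begin{lemma}[Dichotomy for gamma integrals]\label{lem:dichotomy}
If $f_n\to0$ pointwise and $d_n=\int\log^+|f_n|\,da$ is finite for every $n$, then $\Pr(|Uf_n|\le x)=e^{-d_n}+o(1)$ for every $x>0$.
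\end{lemma}

\begin{proof}
For fixed $t\ne0$, the function $y\mapsto\log(1-ity)-\log^+|y|$ is bounded and continuous on $\RR$ and vanishes at $0$. By (G2) and dominated convergence, $\E e^{itUf_n}=e^{-d_n}+o(1)$ for every $t\ne0$. A smooth function $\varphi$ with compact support can be written as $\varphi(y)=\int e^{ity}\hat\varphi(t)\,dt$ with $\hat\varphi$ integrable. A second application of dominated convergence gives $\E\varphi(Uf_n)=e^{-d_n}\varphi(0)+o(1)$. The indicator of $[-x,x]$ lies between two such functions with $\varphi(0)=1$.
\end{proof}

\section{Full posterior}\label{sec:full}
We return to the missing data model and prove Theorem~\ref{thm:approx}. Recall that $G_n=G+S\delta_\ast$ with $G\sim\Ga(c_n)$. For $s>0$ and $t\ge0$, define
\[
V_t=\frac G{1+te^q},\qquad W_t=V_te^q,\qquad
K(s,t)=\exp\Bigl(\int\log\frac{1+se^q}{1+te^q}\,da\Bigr)\prod_{i=1}^N\frac1{1+te^{q(\bar X_i)}} .
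\]
Let $\phi_k(x)=x^ke^{-x}/\Gamma(k)$, so that $z\mapsto\phi_k(e^z)$ is the density of the logarithm of a gamma variable with shape $k$. The following formula contains a free parameter $t$, which we shall choose differently for $\eta$ close to and far from $\eta_0$.

\begin{lemma}[Exact form of the posterior]\label{lem:exact}
Let $0<N<n$. Let $t>0$, or let $t=0$ and $\int q^+da<\infty$. Then, for $s=e^\eta$,
\begin{equation}\label{eq:exact1}
I_n(\eta,\Psi)=C_nK(s,t)\,\E\Bigl(\Psi\bigl([V_t+sW_t\delta_\ast]\bigr)\,\phi_m(sW_t)\,e^{tW_t}\Bigr).
\end{equation}
Consequently, for measurable $f\ge0$, with $H_t=[V_t+S\delta_\ast]$ and $\eta^{(t)}=\eta(H_t,q)=\log(S/W_t)$,
\begin{equation}\label{eq:exact2}
\int I_n(\eta,\Psi)f(\eta)\,d\eta=C_n\,\E\Bigl(\Psi(H_t)\,f(\eta^{(t)})\,K\bigl(e^{\eta^{(t)}},t\bigr)\,e^{tW_t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $P=[G]$. Then $w_\eta G=V_s$ and $\int(1-w_\eta)\,dG=sW_s$. Hence $H=[V_s+sW_s\delta_\ast]$ and $(1-Pw_\eta)|G|=sW_s$. Since $|G|$ is independent of $P$ and $\E|G|^m=\Gamma(M+n)/\Gamma(M+N)$,
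\[
I_n(\eta,\Psi)=\frac{\Gamma(M+N)}{\Gamma(M+n)}\prod_{i=1}^N\frac1{1+se^{q(\bar X_i)}}\;
\E\Bigl(\Psi\bigl([V_s+sW_s\delta_\ast]\bigr)(sW_s)^m\Bigr).
\]
By (G3) we may replace $(V_s,W_s)$ by $(V_t,W_t)$ if we insert the factor
\[
\exp\Bigl(\int\log\frac{1+se^q}{1+te^q}\,dc_n-(s-t)W_t\Bigr).
\]
The terms $1+se^{q(\bar X_i)}$ cancel, and \eqref{eq:exact1} follows. Given $G$, the function $\eta\mapsto\phi_m(e^\eta W_t)$ is the density of $\log(S/W_t)$, which gives \eqref{eq:exact2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $\theta=H_0e^q$, so that $e^{\eta_0}\theta=1-p_0$, and choose $\epsilon_1>0$ with $H_0(e^q\ge\epsilon_1)>\epsilon_1$. Almost surely,
\[
\frac Nn\to p_0,\qquad \HH_ne^q\to\theta,\qquad \max_{i\le n}e^{q(X_i)}=o(n),\qquad
\HH_n(e^q\ge\epsilon_1)\ge\epsilon_1\ \text{ eventually}.
\]
Fix such a sequence of observations. Choose $J=[\eta_0-\epsilon,\eta_0+\epsilon]$ so small that $\nu$ has the bounded density $h$ on $J$. The function
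\[
\ell(s)=\int\log\frac{1+se^q}{1+e^q}\,da,\qquad s>0,
\]
is finite, continuous and increasing, with $\ell(1)=0$ and $\ell(s)\le M\log s$ for $s\ge1$. Put $z=h(\eta_0)e^{\ell(e^{\eta_0})}>0$. We shall show that, uniformly in $0\le\Psi\le1$,
\begin{align}
\frac{e^{\ell(1/n)}}{C_n}\int_JI_n(\eta,\Psi)\,d\nu(\eta)&=z\,\E\Psi(H^\circ)+o(1),\label{eq:inside}\\
\frac{e^{\ell(1/n)}}{C_n}\sup_{\eta\notin J}I_n(\eta,1)&\to0.\label{eq:outside}
\end{align}
As $\nu$ is a probability measure, these two statements and \eqref{eq:posterior} imply (i) and (ii).

\emph{Step 1: moments.} For $s>0$ let
\[
u_s=\frac{se^q}{n+se^q},\qquad \zeta_s=Gu_s=\frac sn\,W_{s/n}.
\]
By (G1), $\zeta_s$ has mean $\kappa_s=c_nu_s$ and variance $v_s=c_nu_s^2\le\kappa_s$. Both are increasing in $s$. For fixed $s$ we have $au_s\to0$, $\max_iu_s(\bar X_i)\to0$ and $\sum_iu_s(\bar X_i)\to s\theta$. Therefore $\kappa_s\to s\theta$ and $v_s\to0$. For every $s_1>0$ and all $s$, we have $v_s/(1+\kappa_s)^2\le\max(v_{s_1},1/\kappa_{s_1})$. Letting first $n$ and then $s_1$ tend to infinity gives
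\begin{equation}\label{eq:variance}
\sup_{s>0}\frac{v_s}{(1+\kappa_s)^2}\to0 .
\end{equation}

\emph{Step 2: proof of \eqref{eq:inside}.} Apply \eqref{eq:exact2} with $t=1/n$ and $f=h1_J$, and note that $H_{1/n}=H^\circ$. The left side of \eqref{eq:inside} becomes $\E\Psi(H^\circ)Z_n$, where
\[
Z_n=(h1_J)(\eta^\circ)\,e^{\ell(e^{\eta^\circ})}\,e^{\zeta_1}\prod_{i=1}^N\frac1{1+e^{q(\bar X_i)}/n},\qquad
\eta^\circ=\log\frac S{n\zeta_1}.
\]
In probability, $S/n\to1-p_0$ and $\zeta_1\to\theta$, so that $\eta^\circ\to\eta_0$. The product tends to $e^{-\theta}$. Thus $Z_n\to z$ in probability. If $\eta^\circ\in J$, then $\zeta_1\le e^{\epsilon-\eta_0}S/n$. Hence $Z_n^2\le Ce^{CS/n}$ for a constant $C$, and $\E e^{CS/n}=(1-C/n)^{-m}$ is bounded for large $n$. It follows that $\E|Z_n-z|\to0$, which proves \eqref{eq:inside}.

\emph{Step 3: reduction of \eqref{eq:outside} to a density bound.} The variable $\zeta_s$ is the product of the independent variables $|G|$ and $[G]u_s$. It therefore has a continuous density $f_s$ on $(0,\infty)$, and by Stirling's inequality
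\begin{equation}\label{eq:crude}
xf_s(x)=\E\,\phi_{M+N}\bigl(x/[G]u_s\bigr)\le\sqrt{M+N}.
\end{equation}
Apply \eqref{eq:exact1} with $t=s/n$. With $\bar S=S/(n-1)$, this gives
\[
\frac{I_n(\log s,1)}{C_nK(s,s/n)}=\E\,\phi_m(n\zeta_s)e^{\zeta_s}
=\Bigl(\frac n{n-1}\Bigr)^m\,\E\,\bar Sf_s(\bar S)\le e\;\E\,\bar Sf_s(\bar S).
\]
We claim that $e^{\ell(1/n)}K(s,s/n)$ is bounded, uniformly in $s>0$ and large $n$. For $s\le1$, the monotonicity of $x\mapsto(1+x)/(1+x/n)$ gives $\ell(s)-\ell(s/n)\le-\ell(1/n)$, so that the expression is at most 1. For $s\ge1$ we have $\ell(s)-\ell(s/n)\le M\log s-\ell(1/n)$, while for large $n$,
\[
\prod_{i=1}^N\Bigl(1+\frac{se^{q(\bar X_i)}}n\Bigr)\ge\Bigl(1+\frac{s\epsilon_1}n\Bigr)^{\epsilon_1n}
\ge\Bigl(1+\frac{s\epsilon_1^2}M\Bigr)^M .
\]
The last step uses that $r\mapsto(1+x/r)^r$ is increasing. The expression is then at most $(M/\epsilon_1^2)^M$, and the claim follows. It remains to show that
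\begin{equation}\label{eq:density}
\sup_{s:\ \log s\notin J}\E\,\bar Sf_s(\bar S)\to0 .
\end{equation}

\emph{Step 4: proof of \eqref{eq:density}.} An infinitely divisible law on $[0,\infty)$ with L\'evy density $k(x)/x$, for nonincreasing $k$, is self-decomposable, and every self-decomposable law is unimodal (\citealp{Yamazato}; see also \citealp{Sato}, Corollary~15.11 and Theorem~53.1). The variable $\zeta_s$ is of this type, with $k(x)=\int e^{-x/u_s}\,dc_n$. Consequently $f_s\ge f_s(x)\wedge f_s(y)$ between any two points $x,y>0$.

By Step~1 and monotonicity, uniformly in $s$,
\[
\kappa_s\le(1-p_0)e^{-\epsilon}+o(1)\ \text{ if }\log s<\eta_0-\epsilon,\qquad
\kappa_s\ge(1-p_0)e^{\epsilon}-o(1)\ \text{ if }\log s>\eta_0+\epsilon .
\]
Hence there are a compact neighbourhood $J'\subset(0,\infty)$ of $1-p_0$ and $\epsilon_2>0$ such that, for large $n$,
\[
d:=|x-\kappa_s|\ge\epsilon_2(1+\kappa_s),\qquad\text{for all }x\in J',\ \log s\notin J .
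\]
By Chebyshev's inequality and \eqref{eq:variance}, the probability $\omega=\Pr(|\zeta_s-\kappa_s|>d/2)$ tends to zero, uniformly in such $x$ and $s$.

The interval $[\kappa_s-d/2,\kappa_s+d/2]$ has probability $1-\omega$, and so contains a point $y>0$ with $f_s(y)\ge(1-\omega)/d$. The segment between $x$ and $y$ has a part of length $d/2$ outside this interval. By unimodality,
\[
\frac d2\,\Bigl(f_s(x)\wedge\frac{1-\omega}d\Bigr)\le\omega .
\]
Once $\omega<1/3$, this forces $f_s(x)\le2\omega/d\le2\omega/\epsilon_2$. Thus $xf_s(x)\to0$ uniformly in $x\in J'$ and $\log s\notin J$. Finally, $\Pr(\bar S\notin J')=O(1/n)$ by Chebyshev's inequality, so by \eqref{eq:crude} the event $\{\bar S\notin J'\}$ contributes $O(n^{-1/2})$ to \eqref{eq:density}. This proves \eqref{eq:density}, and hence (i) and (ii).

\emph{Step 5: proof of (iii).} If $\int q^+da<\infty$, then by (G3) the law of $V_{1/n}$ has density
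\[
\exp\Bigl(\int\log(1+e^q/n)\,dc_n-\frac{Ge^q}n\Bigr)
\]
relative to the law of $G$. The integral tends to $\theta$, since its part with respect to $a$ vanishes by dominated convergence. Also $Ge^q/n\to\theta$ in probability, by \eqref{eq:lln} and $Ue^q<\infty$. So the density tends to 1 in probability, and by Scheff\'e's lemma the laws of $V_{1/n}$ and $G$ merge in total variation. The same then holds for $H^\circ$ and $[G_n]\sim\DP(a+n\HH_n)$, and we conclude with (i).

If $\int q^+da=\infty$, then $He^q=\infty$ almost surely under $\DP(a+n\HH_n)$, by (G2). Under the posterior, $He^q=e^{-\eta}H\{\ast\}$ is finite. The two distributions are therefore singular.
\end{proof}

\end{document}
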